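# Measuring Independence in a Data Stream in Space Polynomial in the Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of $m$ tuples from $[n]^k$ defines an empirical distribution $P$. We give a one-pass algorithm that $(1\pm\varepsilon)$-approximates the total variation distance between $P$ and the product of its $k$ marginals. Its space, update time and query time are all $\mathrm{poly}(k,1/\varepsilon,\log(nm))$. The best previous space bound polylogarithmic in $n$ was $2^{O(k^2)}(\varepsilon^{-1}k\log n)^{O(k)}$, due to Li, Woodruff and Yasuda. We also prove that their approach, sketching the $\ell_1$ norm of a tensor one mode at a time, requires size exponential in $k$.

## 1. Introduction

A stream consists of at most $m$ insertions and deletions of tuples $x\in[n]^k$, where $n,k\ge2$. The final frequency vector $f$ is nonnegative and nonzero. Let $P=f/\|f\|_1$, let $Q_j$ be the $j$-th marginal of $P$, and put
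$$Q=Q_1\otimes\cdots\otimes Q_k,\qquad \Delta=\|P-Q\|_1 .$$
Thus $\Delta/2$ is the total variation distance between the joint distribution and the product of its marginals. The difficulty in estimating $\Delta$ is that $Q$ has degree $k$ as a function of $P$, so ordinary linear norm sketches do not apply.

### Previous results

Indyk and McGregor [IM] introduced the problem for $k=2$. They gave a $(1\pm\varepsilon)$-approximation of $\|P-Q\|_2$ and an $O(\log n)$-approximation of $\Delta$, and asked about larger $k$.

Braverman, Chung, Liu, Mitzenmacher and Ostrovsky [BCLMO] handled the $\ell_2$ distance for every $k$ in space proportional to $3^k$. They asked for better algorithms and for lower bounds in terms of $k$. For $\ell_2$, polynomial dependence on $k$ follows from the tensor sketches of Ahle et al. [AKK+].

Total variation is the statistically meaningful distance, since distributions with disjoint supports can be close in $\ell_2$. It has also been much harder to handle. The one-pass $(1\pm\varepsilon)$-approximations of $\Delta$ are as follows.

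| Algorithm | Space in bits |
|---|---|
| Store the marginals and use Indyk's $\ell_1$ sketch [Ind] | $O(kn\log m)+\mathrm{poly}(k,\varepsilon^{-1},\log(nm))$ |
| Braverman and Ostrovsky [BO] | $(\varepsilon^{-1}\log (nm))^{k^{O(k)}}$ |
| Li, Woodruff and Yasuda [LWY], for $m=n^{O(k)}$ | $2^{O(k^2)}(\varepsilon^{-1}k\log n)^{O(k)}$ |
| **This paper** | $(\varepsilon^{-1}k\log (nm))^{O(1)}$ |

### New results

**Theorem 1.** For all $\varepsilon,\delta\in(0,1/2)$ there is a one-pass algorithm that outputs a number in $[(1-\varepsilon)\Delta,(1+\varepsilon)\Delta]$ with probability at least $1-\delta$. Its space (including random bits), update time and query time are
$$\big(\varepsilon^{-1}k\log(nm)\big)^{O(1)}\log(1/\delta).$$

The exponent is an absolute constant. It is large, and we have not optimized it. The error is multiplicative however small $\Delta$ is. The algorithm stores a linear sketch of $f$, so sketches of different streams can be merged.

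Our second result shows that better tensor norm sketches of the previous kind cannot give Theorem 1. Call a linear map $L:\mathbb R^{[n]^k}\to\mathbb R^s$ *mode-wise of size $s$* if
$$L=L_0\circ(S_1\otimes\cdots\otimes S_k),$$
where each $S_i$ is an $s\times n$ matrix and $L_0:\mathbb R^{s^k}\to\mathbb R^s$ is any linear map. For such a map, $LQ$ can be computed from the sketches $S_iQ_i$. The sketches of [BCLMO], [AKK+] and [LWY] all have this form.

**Theorem 2.** Let $n\ge(200k)^2$ and $\alpha\ge1$. Suppose a random mode-wise map $L$ of size $s$ has a decoder that, for every real tensor $X$, maps $(L,LX)$ to a number in $[\|X\|_1,\alpha\|X\|_1]$ with probability at least $2/3$. Then, for an absolute constant $C$,
$$\left(\frac{\ln n}{2\ln(300sk)}\right)^{k}\le C\alpha\,(sk\ln n)^2 .$$
In particular, if $n=2^k$ then $s\ge 2^{\Omega(k)}$, even for $\alpha=2^{k/2}$.

### Outline of the algorithm

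We reduce $\Delta$ to polynomially many $\ell_1$ norms of tensors with only *three* modes. These norms can be sketched cheaply (Section 2). The reduction has three steps.

1. The map $p\mapsto p^{1/2+it}$ sends distributions to unit vectors and preserves tensor products. The distance $\Delta$ is an integral over $t$ involving the inner product of the images of $P$ and $Q$ (Section 3).
2. An approximate chain rule accounts for this integral except where $(1+|t|)\Delta$ is within a polynomial factor of $1$. In that range, an *additive* estimate of the inner product suffices (Section 4).
3. The inner product is close to a product of $2k-1$ small matrices. Their entries compare randomly reweighted marginals of $P$ on consecutive prefixes of the coordinates. After a change of basis, all the factors are contractions, so errors add across the $k$ coordinates instead of multiplying (Section 5).

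Several ingredients have precedents. Our random weights are a form of precision sampling [AKO]. Sketches for a constant number of modes are known [BO, LWY]; we include a short construction with explicit randomness. The integral formula is the Fourier representation of the intersection kernel (see [VZ]). Section 5 draws on column sampling [FKV] and on the sequential projections used to learn matrix product states [CPF+, BBK+].

### Notation

For $I\subseteq[k]$, $P_I$ and $Q_I$ denote the marginals on $I$. We write $P_{<j}$, $P_{\le j}$, $P_{>j}$ for intervals, and the empty marginal is the scalar $1$. Marginalization contracts the $\ell_1$ norm, so
$$\|P_I-Q_I\|_1\le\Delta. \tag{1}$$
Inner products are conjugate-linear in the first argument. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

## 2. Random weights and a three-mode sketch

Let $M=2^{\ell-1}$, where the integer $\ell$ is chosen in Section 6. A *random weight* on a set $\Omega$ with $|\Omega|\le M$ is the vector
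$$\xi_x=\lfloor M/U_x\rfloor\qquad(x\in\Omega),$$
where the $U_x$ are uniform on $[M]$ and pairwise independent. A random affine map over $\mathbb F_M$ generates it from $O(\ell)$ bits. For all real $u>0$,
$$1\le\xi_x\le M,\qquad \mathbb E\xi_x\le\ell,\qquad \frac1{u+1}-\frac1M\le\Pr[\xi_x>u]\le\frac1u. \tag{2}$$

**Lemma 3.** Let $0<\theta\le1/100$, $u_0=\lceil2\ell^2/\theta^2\rceil$ and $M\ge2u_0|\Omega|/\theta$. Let $(v_x)_{x\in\Omega}$ be vectors in any normed space. Take $r$ independent random weights $\xi^1,\dots,\xi^r$, where $r$ is a multiple of $u_0$ and $r\ge Cu_0\theta^{-2}\log(2/\delta)$.

For a list of $r$ numbers, let $\operatorname{quant}$ be its $(r/u_0)$-th largest entry divided by $u_0$. Then, with probability at least $1-\delta$,
$$\operatorname{quant}_{a\in[r]}\Big\|\sum_x\xi^a_xv_x\Big\|\in(1\pm10\theta)\sum_x\|v_x\|.$$

*Proof.* Put $c_x=\|v_x\|$. The case $\sum c_x=0$ is trivial, so normalize $\sum c_x=1$. Let $V=\sum\xi_xv_x$, and fix $u\in[u_0/2,2u_0]$.

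The events
$$\Big\{c_x\xi_x>(1+\theta)u\ \text{ and }\ \sum_{y\ne x}c_y\xi_y\le\theta u\Big\},\qquad x\in\Omega,$$
are disjoint, and each implies $\|V\|>u$. By pairwise independence, the sum over $y\ne x$ has mean at most $\ell$ conditionally on $\xi_x$. By (2) and Markov's inequality,
$$\Pr[\|V\|>u]\ge\Big(\frac1{(1+\theta)u+1}-\frac{|\Omega|}M\Big)\Big(1-\frac{\ell}{\theta u}\Big)\ge\frac{1-4\theta}u .$$

Conversely, $\|V\|>u$ implies $\sum c_x\xi_x>u$. Then either some $c_x\xi_x$ exceeds $(1-\theta)u$, or
$$\sum_x c_x\xi_x\sum_{y\ne x}c_y\xi_y\ge\theta u^2 .$$
The left side has mean at most $\ell^2$. Hence
$$\Pr[\|V\|>u]\le\frac1{(1-\theta)u}+\frac{\ell^2}{\theta u^2}\le\frac{1+4\theta}u .$$

So $\|V\|$ exceeds $(1-10\theta)u_0$ with probability at least $(1+\theta)/u_0$, and exceeds $(1+10\theta)u_0$ with probability at most $(1-\theta)/u_0$. A Chernoff bound finishes the proof. ∎

**Lemma 4 (three-mode sketch).** Let $\theta,\delta\in(0,1)$ and $M\ge C\ell^2\theta^{-3}\max_i|\Omega_i|$. There is $r=(\ell/\theta)^{O(1)}\log(2/\delta)$ with the following property. Take independent random weights $\omega_i^1,\dots,\omega_i^r$ on $\Omega_i$ for $i=1,2,3$. For each fixed $X\in\mathbb R^{\Omega_1\times\Omega_2\times\Omega_3}$, the $r^3$ numbers
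$$X^{abc}=\langle X,\omega_1^a\otimes\omega_2^b\otimes\omega_3^c\rangle$$
yield, in polynomial time, a $(1\pm\theta)$-approximation of $\|X\|_1$ with probability at least $1-\delta$.

*Proof.* Let $X^a$ be the matrix obtained by contracting $X$ with $\omega_1^a$. Let $X^{ab}$ be the vector obtained by also contracting with $\omega_2^b$. Apply Lemma 3 a total of $r^2+r+1$ times, with accuracy parameter $\theta/100$ and failure probability $\delta/(3r^2)$. With probability at least $1-\delta$, the relations
$$\operatorname{quant}_c|X^{abc}|\approx\|X^{ab}\|_1,\qquad \operatorname{quant}_b\|X^{ab}\|_1\approx\|X^a\|_1,\qquad \operatorname{quant}_a\|X^a\|_1\approx\|X\|_1$$
all hold within factors $1\pm\theta/10$. Since $\operatorname{quant}$ is monotone and homogeneous, $\operatorname{quant}_a\operatorname{quant}_b\operatorname{quant}_c|X^{abc}|$ is the required estimate. ∎

## 3. The Hellinger transform

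For $t\in\mathbb R$ write
$$z=\tfrac12+it,\qquad \tau=\tau(t)=\tfrac12+|t|,\qquad \nu(dt)=\frac{dt}{\pi(1/4+t^2)} .$$
For a distribution $p$, let $p^z$ be its entrywise power, with $0^z=0$. This is a unit vector in $\ell_2$, and $(p\otimes q)^z=p^z\otimes q^z$. The *Hellinger transform* of two distributions on the same set is
$$H_t(p,q)=\langle p^z,q^z\rangle=\sum_{x:\ p(x)q(x)>0}\sqrt{p(x)q(x)}\;e^{it\ln(q(x)/p(x))}.$$

**Lemma 5.** For $a,b\ge0$ we have $|a^z-b^z|^2\le2\tau|a-b|$. For distributions $p,q$:

1. $|1-H_t(p,q)|\le\tau\|p-q\|_1$ and $\|p^z-q^z\|_2^2\le2\tau\|p-q\|_1$.
2. $|H_t(p,q)-H_{t'}(p,q)|\le|t-t'|\,\|p-q\|_1$.
3. $\|p-q\|_1=\int(1-H_t(p,q))\,\nu(dt)$.

*Proof.* For $a,b>0$, the geometric mean is at most the logarithmic mean, that is, $\sqrt{ab}\,|\ln(b/a)|\le|a-b|$. This gives part 2. It also gives
$$\Big|\frac{a+b}2-\overline{a^z}\,b^z\Big|\le\frac{(\sqrt a-\sqrt b)^2}2+|t|\sqrt{ab}\,|\ln(b/a)|\le\tau|a-b|.$$
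The resulting bound is immediate when $ab=0$. Twice the real part of $\frac{a+b}2-\overline{a^z}b^z$ equals $|a^z-b^z|^2$. This proves the scalar claim, and summing over coordinates proves part 1.

For part 3, use the Fourier identity $\int e^{itu}\nu(dt)=2e^{-|u|/2}$. It shows that $\nu(\mathbb R)=2$ and $\int H_t(p,q)\,\nu(dt)=2\sum_x\min(p(x),q(x))=2-\|p-q\|_1$. ∎

In the other direction, a few $\ell_1$ norms approximately determine the transform.

**Lemma 6.** Let $T,K\ge1$ and $0<\eta<1$. Suppose $\tau(t)\le T$ and $T\|p-q\|_1\le K$. Put
$$N=\lceil200K/\eta^4\rceil,\qquad \theta=\frac{\eta}{100N^3},\qquad h=\frac1{\lceil18T/\eta^2\rceil},\qquad g_i=1+ih\quad(i\in\mathbb Z).$$
Given $(1\pm\theta)$-approximations of $F_i=\|q-g_ip\|_1$ for $|i|\le N+1$, one can compute $H_t(p,q)$ to additive error $\eta$. The time is polynomial in $N$ and the bit length of the inputs.

Note that $N$ and $\theta$ do not depend on $T$.

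*Proof.* Let $\rho=q(x)/p(x)$ for $x\sim p$. Then $H_t(p,q)=\mathbb E\rho^z$, $\mathbb E\rho\le1$ and $\mathbb E|\rho-1|\le\|p-q\|_1$.

Round $\rho$ randomly and without bias to an adjacent grid point $\tilde\rho\in\{g_i\}$. The grid contains $0$, so $\tilde\rho\ge0$. The identity $|u-h|-2|u|+|u+h|=2(h-|u|)_+$ gives
$$\pi_i:=\Pr[\tilde\rho=g_i]=\mathbb E\Big(1-\frac{|\rho-g_i|}h\Big)_+=\frac{F_{i+1}-2F_i+F_{i-1}}{2h}.$$
Points with $p(x)=0$ contribute equally to every $F_i$ and cancel.

We output $\sum\pi_ig_i^z$ over $|i|\le N$ with $g_i\ge0$, using the approximate values of $F_i$. There are three errors.

* *Rounding.* By Lemma 5, $|\rho^z-\tilde\rho^z|\le\sqrt{2Th}\le\eta/3$.
* *Truncation.* We have $Nh\ge9\|p-q\|_1/\eta^2$, and $|\tilde\rho-1|>Nh$ implies $|\rho-1|>Nh$. By Cauchy–Schwarz and Markov's inequality, the omitted terms contribute at most $\big(\mathbb E\tilde\rho\cdot\Pr[|\rho-1|>Nh]\big)^{1/2}\le\eta/3$.
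* *Estimation.* Each $F_i\le\|p-q\|_1+(N+1)h\le3Nh$, so each $\pi_i$ has error at most $6\theta N$. There are at most $3N$ terms, each with $|g_i^z|\le N$. The total is at most $18\theta N^3<\eta/5$.

The remaining slack covers numerical evaluation of the $g_i^z$. ∎

## 4. An approximate chain rule

For $j\in[k]$ define
$$A_j=P_{<j}\otimes Q_j\otimes P_{>j},\qquad B_j=P_{\le j}\otimes P_{>j}.$$
By (1), both are within $2\Delta$ of $Q$. Hence
$$\|P-A_j\|_1\le3\Delta,\qquad\|P-B_j\|_1\le3\Delta. \tag{3}$$
Telescoping gives $P-Q=\sum_j(P_{\le j}-P_{<j}\otimes Q_j)\otimes Q_{>j}$. Also, $P_{\le j}-P_{<j}\otimes Q_j$ is a marginal of $P-A_j$. Therefore
$$\Delta\le\sum_{j}\|P-A_j\|_1\le3k\Delta. \tag{4}$$

This already gives an $O(k)$-approximation from three-mode norms. To refine it, define
$$\Gamma(t)=1-H_t(P,Q)-\sum_{j=1}^k\big(H_t(P,B_j)-H_t(P,A_j)\big).$$
Lemma 5(3) gives the exact identity
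$$\Delta=\sum_{j=1}^k\big(\|P-A_j\|_1-\|P-B_j\|_1\big)+\int\Gamma(t)\,\nu(dt). \tag{5}$$
A termwise bound gives only $|\Gamma(t)|=O(k\tau\Delta)$. The next lemma shows that the first-order terms cancel.

**Lemma 7.** We have $|\Gamma(t)|\le k\min\{4,\ 6(\tau\Delta)^{3/2}\}$. Moreover, $\Gamma$ is $7k\Delta$-Lipschitz.

*Proof.* The Lipschitz bound follows from Lemma 5(2) and (3). Put
$$d_j=P_{\le j}^z-(P_{<j}\otimes Q_j)^z,\qquad e_j=Q_{>j}^z-P_{>j}^z .$$
Telescoping gives $P^z-Q^z=\sum_jd_j\otimes Q_{>j}^z$, while $B_j^z-A_j^z=d_j\otimes P_{>j}^z$. Taking inner products with $P^z$ yields
$$\Gamma(t)=\sum_j\langle P^z,d_j\otimes e_j\rangle .$$
Each term has modulus at most $4$.

Let $\sigma=\tau\Delta$. By (1) and Lemma 5(1),
$$\|d_j\|_2\le2\sqrt\sigma,\qquad \|e_j\|_2\le\sqrt{2\sigma},\qquad\|P^z-Q^z\|_2\le\sqrt{2\sigma},$$
and $|\langle Q_{>j}^z,e_j\rangle|=|1-H_t(Q_{>j},P_{>j})|\le\sigma$. Writing $P^z=(P^z-Q^z)+Q_{\le j}^z\otimes Q_{>j}^z$, we obtain
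$$|\langle P^z,d_j\otimes e_j\rangle|\le\sqrt{2\sigma}\cdot2\sqrt\sigma\cdot\sqrt{2\sigma}+2\sqrt\sigma\cdot\sigma=6\sigma^{3/2}.\qquad∎$$

## 5. The transform as a product of small matrices

The only term of $\Gamma(t)$ that involves a $k$-fold product is $H_t(P,Q)$. We now estimate it additively.

### 5.1 Reweighted marginals

Fix $1\le j<k$. For a random weight $\xi$ on $[n]^{k-j}$, define a distribution on $[n]^j$ by
$$p(x)=\frac{\sum_y\xi_yP(x,y)}{\sum_y\xi_yP_{>j}(y)}. \tag{6}$$
Let $\Psi_j$ be the $n^j\times n^{k-j}$ matrix with entries $P(x,y)^z$. The next lemma says that the random vector $p^z$ sees every direction in which $\Psi_j$ is large.

**Lemma 8.** Let $\lambda\ge6\ell$ and $M\ge4\lambda m$. Put $\Sigma_j=\mathbb E[p^z(p^z)^*]$. Then
$$\mathbb E\|p-Q_{\le j}\|_1\le2\ell\Delta\qquad\text{and}\qquad\Psi_j\Psi_j^*\preceq8\lambda\,\Sigma_j+\frac{72\,\ell\,\tau\Delta}{\lambda}\,I .$$

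*Proof.* If $\Delta=0$, then $p=Q_{\le j}$ and $\Psi_j\Psi_j^*=\Sigma_j$. So assume $\Delta>0$.

Put $w_y=P_{>j}(y)$ and consider only $y$ with $w_y>0$. These satisfy $w_y\ge1/m$. Let $P^y$ be the conditional distribution of the first $j$ coordinates given $y$, and let $\delta_y=\|P^y-Q_{\le j}\|_1$. By (1),
$$\sum_yw_y\delta_y=\|P-Q_{\le j}\otimes P_{>j}\|_1\le2\Delta. \tag{7}$$
The distribution $p$ is the mixture of the $P^y$ with weights proportional to $\xi_yw_y$, and $\sum_y\xi_yw_y\ge1$. Thus $\|p-Q_{\le j}\|_1\le\sum_y\xi_yw_y\delta_y$, which proves the first claim.

For the second claim, let $\mathcal E_y$ be the event
$$\xi_yw_y>\lambda\qquad\text{and}\qquad\sum_{y'\ne y}\xi_{y'}w_{y'}(\Delta+\delta_{y'})\le6\ell\Delta .$$
Conditionally on $\xi_y$, the sum has mean at most $3\ell\Delta$. By (2) and Markov's inequality,
$$\Pr[\mathcal E_y]\ge\frac12\Big(\frac{w_y}{\lambda+1}-\frac1M\Big)\ge\frac{w_y}{4\lambda}.$$
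On $\mathcal E_y$ we have $\sum_{y'\ne y}\xi_{y'}w_{y'}\le6\ell\le\lambda$, so these events are disjoint. Also, on $\mathcal E_y$,
$$\|p-P^y\|_1\le\frac1\lambda\sum_{y'\ne y}\xi_{y'}w_{y'}(\delta_{y'}+\delta_y)\le\frac{6\ell(\Delta+\delta_y)}\lambda .$$
For any unit vector $v$, Lemma 5(1) therefore gives
$$|\langle(P^y)^z,v\rangle|^2\le2\,\mathbb E\big[\,|\langle p^z,v\rangle|^2\bigm|\mathcal E_y\big]+\frac{24\ell\tau(\Delta+\delta_y)}\lambda .$$

Multiply by $w_y$ and sum over $y$. Column $y$ of $\Psi_j$ is $w_y^z(P^y)^z$, so the left side becomes $v^*\Psi_j\Psi_j^*v$. Since $w_y\le4\lambda\Pr[\mathcal E_y]$ and the events are disjoint, the first terms on the right sum to at most $8\lambda\,v^*\Sigma_jv$. By (7), the second terms sum to at most $72\ell\tau\Delta/\lambda$. ∎

### 5.2 The matrix product

For each $1\le j<k$, draw $s_j=s$ independent random weights $\xi^{j,a}$, and let $p_{j,1},\dots,p_{j,s}$ be the resulting distributions (6). At the two ends, set $s_0=s_k=1$, $p_{0,1}=1$ and $p_{k,1}=P$. These correspond to constant weights $\xi^{0,1}\equiv1$ and $\xi^{k,1}\equiv1$. We call the collection $(p_{j,a})$ the *dictionary*. It does not depend on $t$.

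Define an $s\times s$ matrix $G_j$ for $1\le j<k$, and an $s_j\times s_{j-1}$ matrix $L_j$ for $1\le j\le k$, by
$$(G_j)_{ab}=\frac{H_t(p_{j,a},\,p_{j,b})}{s},\qquad (L_j)_{ab}=\frac{H_t(p_{j,a},\ p_{j-1,b}\otimes Q_j)}{\sqrt{s_js_{j-1}}}. \tag{8}$$

**Proposition 9.** Let $K\ge1$ and $\eta,\delta\in(0,1)$. Set
$$\beta=\Big(\frac\eta{2k}\Big)^2,\quad\lambda=\frac{216\,\ell K}\beta,\quad\mu=\frac\beta{24\lambda},\quad s=\Big\lceil\frac k{\delta\mu^2}\Big\rceil,\quad\kappa=\frac{\eta\mu}{16k},$$
and assume $M\ge4\lambda m$. Fix $t$ with $\tau\Delta\le K$. With probability at least $1-\delta$ over the dictionary, all matrices with $\|\tilde G_j-G_j\|\le\kappa$ and $\|\tilde L_j-L_j\|\le\kappa$ satisfy
$$\Big|H_t(P,Q)-\tilde L_k(\tilde G_{k-1}+\mu I)^{-1}\tilde L_{k-1}\cdots(\tilde G_1+\mu I)^{-1}\tilde L_1\Big|\le\eta. \tag{9}$$

*Proof.* Let $C_j$ be the matrix with columns $p_{j,a}^z/\sqrt{s_j}$. Then
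$$G_j=C_j^*C_j,\qquad L_j=C_j^*(C_{j-1}\otimes Q_j^z).$$

*Step 1: approximate projections.* For $1\le j<k$, the matrix $C_jC_j^*$ is an average of $s$ independent matrices of Frobenius norm $1$ and mean $\Sigma_j$. Hence $\mathbb E\|C_jC_j^*-\Sigma_j\|_F^2\le1/s$. With probability at least $1-\delta$, we have $\|C_jC_j^*-\Sigma_j\|\le\mu$ for all these $j$. Assume this holds. Lemma 8 gives
$$\Psi_j\Psi_j^*\preceq8\lambda\,C_jC_j^*+\tfrac23\beta I .$$

Put $R_j=(G_j+\mu I)^{-1}$ and $\Pi_j=C_jR_jC_j^*$. On an eigenvector of $C_jC_j^*$ with eigenvalue $u$, the matrix $\Pi_j$ acts as $u/(u+\mu)$. So $0\preceq\Pi_j\preceq I$. Since $u\mu^2/(u+\mu)^2\le\mu$, we get
$$\|\Psi_j^*(I-\Pi_j)\|^2\le8\lambda\mu+\tfrac23\beta=\beta. \tag{10}$$

*Step 2: the exact product.* Let $v_0=1$ and $v_j=\Pi_j(v_{j-1}\otimes Q_j^z)$ for $1\le j<k$. Then $\|v_j\|_2\le1$.

For any vector $v$ on $[n]^j$, Cauchy–Schwarz gives $|\langle P^z,v\otimes Q_{>j}^z\rangle|\le\|\Psi_j^*v\|_2$. Apply this to $v=(I-\Pi_j)(v_{j-1}\otimes Q_j^z)$ and use (10):
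$$\big|\langle P^z,v_{j-1}\otimes Q_{\ge j}^z\rangle-\langle P^z,v_j\otimes Q_{>j}^z\rangle\big|\le\sqrt\beta .$$
Summing over $j$ shows that $H_t(P,Q)$ is within $k\sqrt\beta=\eta/2$ of $\langle P^z,v_{k-1}\otimes Q_k^z\rangle$.

By induction, $v_j=C_jR_jL_j\cdots R_1L_1$. Since $C_k=P^z$,
$$\langle P^z,v_{k-1}\otimes Q_k^z\rangle=L_kR_{k-1}L_{k-1}\cdots R_1L_1. \tag{11}$$

*Step 3: stability.* Set $R_0=R_k=1$ and $V_j=C_jR_j^{1/2}$. For $1\le j<k$ we have $V_jV_j^*=\Pi_j$, and $V_0,V_k$ are unit vectors. So every $\|V_j\|\le1$. Consequently
$$W_j:=R_j^{1/2}L_jR_{j-1}^{1/2}=V_j^*(V_{j-1}\otimes Q_j^z)$$
has norm at most $1$, and (11) equals $W_k\cdots W_1$.

The matrix product in (9) equals $\tilde W_kZ_{k-1}\tilde W_{k-1}\cdots Z_1\tilde W_1$, where
$$\tilde W_j=R_j^{1/2}\tilde L_jR_{j-1}^{1/2},\qquad Z_j=\big(I+R_j^{1/2}(\tilde G_j-G_j)R_j^{1/2}\big)^{-1}.$$
Since $\|R_j\|\le1/\mu$ and $\kappa/\mu\le1/2$, the inverses exist, and
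$$\|\tilde W_j-W_j\|\le\kappa/\mu,\qquad\|Z_j-I\|\le2\kappa/\mu .$$
Thus each of the $2k-1$ factors is within $2\kappa/\mu$ of the corresponding contraction. The two products differ by at most
$$(1+2\kappa/\mu)^{2k}-1\le e^{\eta/4}-1\le\eta/2 .\qquad∎$$

## 6. Proof of Theorem 1

It suffices to succeed with probability $4/5$ and take the median of $O(\log(1/\delta))$ independent copies. We may assume that $1/\varepsilon$ is an integer.

### Parameters

Set
$$K=(100k/\varepsilon)^2,\qquad\eta=\frac{\varepsilon}{1000k^2K},\qquad J=2\lceil K/\eta\rceil .$$
Take $\lambda,\mu,s,\kappa$ from Proposition 9 with parameters $K$, $\eta$ and failure probability $1/(20J)$. Put $K'=80ks\ell K$. Take $N,\theta$ from Lemma 6 with $K'$ and $\kappa$ in place of $K$ and $\eta$. Note that $\theta\le\kappa\le\eta$.

All these quantities and their reciprocals are at most $(k\ell/\varepsilon)^{O(1)}$. The requirements on $M=2^{\ell-1}$ therefore follow from a single condition of the form $M\ge mn^k(k\ell/\varepsilon)^{O(1)}$. It holds for
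$$\ell=C\lceil k\log n+\log(m/\varepsilon)\rceil$$
with $C$ a sufficiently large integer constant. Every parameter so far is fixed before the stream begins.

### What is stored

Draw the dictionary weights $\xi^{j,a}$. Let $\mathcal L$ be the list of the following pairs of distributions, over all $j\in[k]$ and all valid $a,b$:
$$(P,A_j),\qquad(P,B_j),\qquad(p_{j,a},\,p_{j,b}),\qquad(p_{j,a},\ p_{j-1,b}\otimes Q_j).$$
View each distribution as a three-mode tensor indexed by $(x_{<j},x_j,x_{>j})$. For the last two types, the third index set is a single point.

We maintain two families of sketches from Lemma 4, independent of each other and of the dictionary.

* A *coarse* sketch of each $P-A_j$, with accuracy $1/2$ and failure probability $1/(20k)$.
* For each $(p,q)\in\mathcal L$, a *fine* sketch applied to both $p$ and $q$, with accuracy $\theta$ and failure probability $1/(20(2N+3)|\mathcal L|)$. By linearity, this gives the sketch of $q-gp$ for any scalar $g$ chosen later.

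These sketches can be maintained in one pass. Write $[\varphi]=\sum_xf(x)\varphi(x)/\sum_xf(x)$. For weights $\omega_1(x_{<j})$, $\omega_2(x_j)$, $\omega_3(x_{>j})$, and $\omega=\omega_1\otimes\omega_2\otimes\omega_3$,
$$\langle P,\omega\rangle=[\omega_1\omega_2\omega_3],\qquad\langle A_j,\omega\rangle=[\omega_1][\omega_2][\omega_3],\qquad\langle B_j,\omega\rangle=[\omega_1\omega_2][\omega_3].$$
For the dictionary pairs, the third weight is a known scalar, and
$$\langle p_{j,a},\omega_1\otimes\omega_2\rangle=\frac{[\omega_1\omega_2\,\xi^{j,a}]}{[\xi^{j,a}]},\qquad\langle p_{j-1,b}\otimes Q_j,\omega_1\otimes\omega_2\rangle=\frac{[\omega_1\,\xi^{j-1,b}]\,[\omega_2]}{[\xi^{j-1,b}]} .$$
So we store only the seeds and polynomially many counters $\sum_xf(x)\varphi(x)$, where $\varphi$ is a product of at most three weights. Each counter is linear in $f$ and is an integer of magnitude at most $mM^3$.

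### The estimate

1. Let $D$ be the smaller of $2$ and twice the sum of the coarse estimates. If $D=0$, output $0$.
2. Put $T=K/D$ and $\mathcal W=\{t:\ 1/(KD)\le\tau(t)\le T\}$. Split $\mathcal W$ into at most $J$ intervals $I$ of length at most $\eta/D$. Let $t_I$ be the midpoint of $I$.
3. For each $t_I$ and each $(p,q)\in\mathcal L$, estimate $H_{t_I}(p,q)$ from the fine sketch, using Lemma 6 with parameters $T,K',\kappa$.
4. Form the matrices (8) from these estimates, and estimate $H_{t_I}(P,Q)$ by the product in (9). If an inverse does not exist, output $0$. Substitute the estimates into the definition of $\Gamma$ to get $\tilde\Gamma(t_I)$.
5. Let $\tilde a_j$ and $\tilde b_j$ be the fine estimates of $\|P-A_j\|_1$ and $\|P-B_j\|_1$. Output
$$\sum_j(\tilde a_j-\tilde b_j)+\operatorname{Re}\sum_I\nu(I)\,\tilde\Gamma(t_I).$$

### Correctness

If $\Delta=0$, then $P=A_j$ for all $j$, so $D=0$ and the output is exact. Assume $\Delta>0$. Each of the following four steps adds at most $1/20$ to the failure probability.

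* **The coarse estimates are accurate.** Then $\Delta\le D\le9k\Delta$ by (4). In particular $T\ge1$ and $T\Delta\le K$.
* **Every dictionary element satisfies $\|p_{j,a}-Q_{\le j}\|_1\le40ks\ell\Delta$.** This follows from Lemma 8, Markov's inequality and a union bound. Together with (3), it gives $T\|p-q\|_1\le K'$ for every pair in $\mathcal L$.
* **The conclusion of Proposition 9 holds at every $t_I$.** These points depend only on the coarse sketches, which are independent of the dictionary.
* **All fine estimates are accurate.** For each pair we query the $2N+3$ tensors $q-g_ip$. They depend only on the input, the dictionary and $D$, so they are independent of the fine weights.

Assume all four hold. By Lemma 6, step 3 has additive error at most $\kappa$. With the normalization in (8), each estimated matrix has Frobenius error at most $\kappa$. Proposition 9 then gives $H_{t_I}(P,Q)$ to within $\eta$. Therefore
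$$|\tilde\Gamma(t_I)-\Gamma(t_I)|\le(2k+1)\eta\le3k\eta .$$

We now compare the output with (5). Since $1/4+t^2\ge\tau^2/2$, the image of $\nu$ under $t\mapsto\tau(t)$ has density at most $2/\tau^2$.

*Outside $\mathcal W$.* By Lemma 7, the omitted part of the integral is at most
$$\int_0^{1/(KD)}6k(\tau\Delta)^{3/2}\,\frac{2\,d\tau}{\tau^2}+\int_{K/D}^\infty4k\,\frac{2\,d\tau}{\tau^2}\le\frac{24k\Delta}{\sqrt K}+\frac{72k^2\Delta}K\le\frac{\varepsilon\Delta}4 .$$

*Inside $\mathcal W$.* The Lipschitz bound gives $|\Gamma(t)-\tilde\Gamma(t_I)|\le10k\eta$ for $t\in I$. Also $\nu(\mathcal W)\le2KD\le18kK\Delta$. The error is at most $180k^2K\eta\Delta\le\varepsilon\Delta/4$.

*The finite sum.* By (3), its error is at most $6k\theta\Delta\le\varepsilon\Delta/4$.

This leaves $\varepsilon\Delta/4$ for numerical evaluation of the $\nu(I)$.

### Resources

There are $(k\ell/\varepsilon)^{O(1)}$ seeds and counters, each of $O(\ell)$ bits. An update evaluates at most three weights per counter.

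All norm estimates, and hence $D$, $T$, $g_i$ and $t_I$, are rationals of polynomial bit length. The numbers $g_i^z$ and $\nu(I)$ are needed to polynomially many bits and can be computed in polynomial time. The matrix inversions and products have polynomial size and can be done exactly over $\mathbb Q(\sqrt{-1})$. The large matrices $C_j$, $\Psi_j$ and $\Pi_j$ occur only in the analysis. This proves Theorem 1. ∎

**Remark.** The analysis uses only that $Q$ is a product distribution. So Theorem 1 also holds for $\|P-Q_1\otimes\cdots\otimes Q_k\|_1$ when the $Q_j$ are arbitrary distributions given by their own streams, interleaved in any order. One computes the factor $[\omega_2]$ from the stream for $Q_j$.

## 7. Proof of Theorem 2

We hide a rank-one tensor of large norm under noise of small norm. Heavy-tailed inputs were used in [LWY] to prove a distortion bound of $\Omega(\log n/\log s)$ for one mode, when the estimate is the $\ell_1$ norm of the sketch. Here such a loss occurs in every mode, against an arbitrary decoder.

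Put $N=n^k$ and $\Lambda=\ln(300sk)$. We may assume $s\le N$, since otherwise the claim is trivial. Let $\zeta$ be a symmetric random variable with $\Pr[|\zeta|>u]=1/u$ for $u\ge1$. Define two independent random tensors.

* The signal is $Y=\zeta^1\otimes\cdots\otimes\zeta^k$, where all entries of the vectors $\zeta^i\in\mathbb R^n$ are independent copies of $\zeta$.
* The noise $Z$ has entries $\sigma_xg_x$, where the $\sigma_x$ are copies of $|\zeta|$, the $g_x$ are standard Gaussians, and all are independent.

**Norms.** With probability at least $0.99$, $\max_x\sigma_x\le100N$. Also $\mathbb E[\sigma_x1_{\sigma_x\le100N}]=\ln(100N)$. By Markov's inequality,
$$\Pr\big[\|Z\|_1\le100N\ln(100N)\big]\ge0.98. \tag{12}$$
The variable $\min(|\zeta|,\sqrt n)$ has mean $1+\frac12\ln n$ and second moment at most $2\sqrt n$. By Chebyshev's inequality, $\Pr[\|\zeta^i\|_1<\frac n2\ln n]\le2/\sqrt n\le1/(100k)$. Hence
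$$\Pr\big[\|Y\|_1\ge N(\tfrac12\ln n)^k\big]\ge0.99. \tag{13}$$

Now fix a mode-wise map $L$. Let $V$ be its row space and $V_i$ the row space of $S_i$. These spaces have dimension at most $s$, and $V\subseteq V_1\otimes\cdots\otimes V_k$. We use Auerbach's lemma: every finite-dimensional normed space has a basis of unit vectors in which every coefficient of a vector $v$ is at most $\|v\|$ in absolute value. We apply it with the $\ell_1$ norm.

**The signal is small on $V$.** Let $(e_a)$ be an Auerbach basis of $V_i$, and put $w(x)=\sum_a|e_a(x)|$. Then $\sum_xw(x)\le s$, and $|v(x)|\le w(x)\|v\|_1$ for all $v\in V_i$.

Let $\hat\zeta^i$ be $\zeta^i$ with each entry satisfying $w(x)|\zeta^i_x|>100sk$ replaced by zero. Then $\Pr[\hat\zeta^i\ne\zeta^i]\le1/(100k)$.

For $v\in V_i$ with $\|v\|_1=1$, the variables $y_x=v(x)\hat\zeta^i_x$ are independent, symmetric and bounded by $100sk$. On $(0,\infty)$, the density of $|y_x|$ at $u$ is at most $|v(x)|/u^2$. Thus
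$$\sum_x\mathbb E\big[y_x^2\,1_{|y_x|\le1}\big]\le1,\qquad\sum_x\mathbb E\big[|y_x|\,1_{|y_x|>1}\big]\le\ln(100sk).$$
It follows that $\mathbb E|\langle v,\hat\zeta^i\rangle|\le\Lambda\|v\|_1$ for every $v\in V_i$.

If $v\in V_1\otimes\cdots\otimes V_k$, then each mode-1 fiber of $v$ lies in $V_1$. Contracting $v$ with $\hat\zeta^1$ therefore gives a tensor in $V_2\otimes\cdots\otimes V_k$ with expected $\ell_1$ norm at most $\Lambda\|v\|_1$. By induction,
$$\mathbb E|\langle v,\hat\zeta^1\otimes\cdots\otimes\hat\zeta^k\rangle|\le\Lambda^k\|v\|_1 .$$
Sum this over an Auerbach basis of $V$ and apply Markov's inequality. With probability at least $0.98$,
$$|\langle v,Y\rangle|\le100s\Lambda^k\|v\|_1\quad\text{for all }v\in V. \tag{14}$$

**The noise is large on $V$.** Let $B=C_1s\ln N$ for a large constant $C_1$, and write $\sigma v$ for the entrywise product. For fixed $v$ with $\|v\|_1=1$,
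$$\Pr[\|\sigma v\|_\infty<2/B]=\prod_x\big(1-B|v(x)|/2\big)_+\le e^{-B/2}.$$
The $\ell_1$ unit sphere of $V$ has a $1/(100NB)$-net of size at most $(300NB)^s\le0.01\,e^{B/2}$. Take a union bound over the net and use $\max_x\sigma_x\le100N$. With probability at least $0.98$,
$$\|\sigma v\|_2\ge\|\sigma v\|_\infty\ge\|v\|_1/B\quad\text{for all }v\in V. \tag{15}$$

**Indistinguishability.** Put $c=1/(10^4sB\Lambda^k)$. Condition on $Y$ and $\sigma$ satisfying (14) and (15). Then $LZ$ and $L(Z+cY)$ are Gaussian with the same covariance. Their total variation distance is at most the Mahalanobis distance between their means, which is
$$\sup_{0\ne v\in V}\frac{c\,|\langle v,Y\rangle|}{\|\sigma v\|_2}\le0.01 .$$
So for every fixed $L$, the laws of $LZ$ and $L(Z+cY)$ are within total variation distance $0.05$.

Suppose that $cN(\frac12\ln n)^k>(\alpha+1)\,100N\ln(100N)$. Test whether the decoder's output exceeds $100\alpha N\ln(100N)$. By (12) and (13), this test distinguishes the inputs $Z$ and $Z+cY$ with advantage at least $1/3-0.05$, a contradiction. Therefore
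$$\Big(\frac{\ln n}{2\Lambda}\Big)^k\le10^6(\alpha+1)\,sB\ln(100N)\le C\alpha(sk\ln n)^2 .$$

Finally, let $n=2^k$. If $\ln n\le4\Lambda$, then $s\ge2^{k/4}/(300k)$. Otherwise $C\alpha s^2k^4\ge2^k$. For $\alpha\le2^{k/2}$, both cases give $s\ge2^{\Omega(k)}$. ∎
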